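# The Limit of Vanishing Intrusion Gives the Structure of Pedestrian Crowds at Any Avoidance Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the theory of gases, an exact kinetic equation emerges when one dimensionless number is sent to zero and another is held fixed. We do the same with the Intrusion and Avoidance numbers of Cordes, Schadschneider and Nicolas, who found empirically that crowds are structured by times-to-collision at low Intrusion and by distances at low Avoidance. For a broad class of stochastic decision rules, we prove that correlations converge at all times as Intrusion vanishes, at arbitrary Avoidance. In a homogeneous crowd, they then depend on positions only through times-to-collision. For a subclass, we derive a closed kinetic equation, valid to all orders in Avoidance, and an explicit pair-distribution function. These show when the data should collapse, correct the Boltzmann inversion used to infer interactions, and reveal an ordering transition. A complementary bound, valid at any density, covers the distance regime.

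## Introduction

Seen from a balcony, the people crossing a square could pass for the molecules of a thin gas. Their order shows only when velocities are considered, for pairs that are about to collide are remarkably rare. Physicists know how to extract exact laws from a gas: they let the packing fraction vanish at a fixed mean free time [1]. To do likewise for a crowd, one must first know which numbers to vary.

Cordes, Schadschneider and Nicolas [2] supplied them. Their Intrusion number $\mathcal{I}n$ measures encroachments on personal space. Their Avoidance number $\mathcal{A}v$ averages $\tau_0/\tau$, where $\tau$ is an agent's shortest time-to-collision (TTC) and $\tau_0$ is a reference time. In their data, pair-distribution functions (pdfs) binned by rate of approach collapse as functions of distance at low $\mathcal{A}v$, and as functions of TTC at low $\mathcal{I}n$. The latter collapse was discovered by Karamouzas, Skinner and Guy [3], who converted the pdf into an energy by assuming a Boltzmann law.

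The theory in [2] is a formal first-order expansion of an individual cost. It does not predict the pdf, and Appendix E of [2] shows that the step from dynamics to structure can fail. Kinetic equations for anticipating pedestrians have been derived formally, at the one-body level [4,5], and a mean-field limit has been proved for pair forces [6]. More recently, anticipation has been mapped onto polymer dynamics [7]. To our knowledge, none of these works derives the collapse or the curve on which it occurs.

In this paper, we derive both from a many-agent dynamics, without a closure assumption and without expanding in $\mathcal{A}v$. We also find that low Intrusion does not by itself guarantee the collapse, and we identify what else is needed.

## Results

Consider discs of diameter $\ell$ that move in straight lines on a periodic square and change velocity at random times. The state of an agent is $z=(x,\eta)$ with $\eta=(v,\xi)$, where the fixed label $\xi$ encodes, for instance, a desired velocity. At each decision, the agent examines $K$ random trial velocities and possibly the current one. For each, it perceives the TTCs shorter than a horizon $\tau_h$ and the intrusion at the anticipated position.

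The choice may depend on this information in any way, provided that the rates are bounded (see Materials and Methods). In particular, any cost of the form $\mathcal C[v,\mathcal{I}n,\mathcal{A}v]$ proposed in [2] may be minimized over the sample.

In a non-interacting crowd of density $\rho$, the shortest TTC of an agent is exponentially distributed with rate $\lambda(v)=2\ell\rho\langle|v-v'|\rangle$. Thus $\lambda\tau_0$ sets the Avoidance number, whereas Intrusion scales as $\rho\ell^2$ if personal space scales with $\ell$. We therefore take

$$\ell\to0\quad\text{at fixed }\rho\ell,\qquad\text{so that}\qquad \mathcal{I}n=O(\ell),\quad \lambda\tau_0\ \text{arbitrary}.\tag{1}$$

Conflicts keep a finite duration in this limit, and an agent may face many at once.

The crowd starts as a Poisson process of intensity $f_0/2\ell$. Let $F_k^\ell$ be its $k$-agent correlation function multiplied by $(2\ell)^k$. In the limit, two agents are *linked*, with TTC $\tau>0$, if $x_j-x_i=(v_i-v_j)\tau$. A *forest* is a generic configuration whose links form no cycle. An *approximation* of a forest puts the linked discs on collision courses with the same TTCs.

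**Theorem 1.** *For every rule, every time $t\ge0$ and every forest $Z$, the quantity $F_k^\ell(t,Z^\ell)$ has a limit $F_k(t,Z)$, which is the same for all approximations $Z^\ell$. Moreover:*

*(a) $F_k$ is the product of its values on the connected components of $Z$.*

*(b) If $f_0$ is spatially uniform, $F_k$ depends on positions only through the links and their TTCs.*

*(c) If the crowd is also isotropic, with one label, one speed and a rotation-invariant rule, then $F_k$ depends on the links and their TTCs alone.*

The proof is in Appendix A. By (a), $g(r)\to1$ at every fixed distance $r>0$. This fits the observation that pairs not on a collision course show no repulsion beyond a short range [3]. By (b), the TTC is the only geometric variable left. By (c), in an isotropic crowd the pdfs $g(\tau)$ for all rates of approach coincide exactly, whatever the rule and however large $\mathcal{A}v$.

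For a wide subclass of rules, the limit can be computed. Below, $m$ is the reference measure on velocities.

**Theorem 2.** *Suppose that the rule does not inspect the TTCs of the current velocity, and let $f=F_1$. Give each trial velocity $u$ an independent Poisson list of TTCs on $(0,\tau_h)$, with intensity*

$$\lambda(x,u,\tau)=\int|u-v'|\,f\big(t,x+(u-v')\tau,\eta'\big)\,d\eta'.\tag{2}$$

*Let $R(u|z)$ be the rate of switching to $u$, averaged over these lists. Let $R^\tau$ be the same rate when $\tau$ is added to the list of $u$, with $R^\tau=R$ for $\tau\ge\tau_h$. Set*

$$\gamma(z)=\int R(u|z)\,m(du),\qquad \Gamma^\tau(z)=\int R^\tau(v|x,v^\circ,\xi)\,f(x,v^\circ,\xi)\,m(dv^\circ),\qquad\Gamma=\Gamma^\infty .$$

*Then $f$ is the unique bounded non-negative mild solution, with initial value $f_0$, of*

$$(\partial_t+v\cdot\nabla)f=\Gamma-\gamma f.\tag{3}$$

*If $f_0$ is a uniform stationary solution with $\gamma f_0>0$, then at all times $t\ge\tau_h$ the pdf of a linked pair is*

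$$g(\tau;\eta_1,\eta_2):=\frac{F_2}{f_1f_2}=\int_0^\infty e^{-(\gamma_1+\gamma_2)s}\big[\gamma_1h_1(\tau+s)+\gamma_2h_2(\tau+s)\big]\,ds,\tag{4}$$

*where $h(\tau)=\Gamma^\tau/\Gamma$ and the subscripts indicate evaluation at $\eta_1$ or $\eta_2$.*

Equation (4) has a simple reading. The pair's last decision occurred a time $s$ ago, when the TTC was $\tau+s$, and $h$ measures how reluctant the deciding agent was to accept that conflict.

Let us apply this to the cost obtained in Appendix D of [2],

$$\mathcal C_i(u)=|v_{\rm des}-u|^2+\alpha\,\mathcal{A}v_i(u)+\beta\,\mathcal{I}n_i(x_i+u\,\delta t).\tag{5}$$

We use its noisy minimization, the *logit rule*, in which the new velocity has a density proportional to $e^{-\mathcal C_i/T}$. A single conflict carries the weight

$$w(\tau)=\exp\!\big[-(\alpha/T)(\tau_0/\tau)^{k_A}\big]\quad(\tau<\tau_h),\qquad w(\tau)=1\quad(\tau\ge\tau_h).$$

Let $\Theta$ be a random variable with distribution function $w$, and let $\tau_*=\mathbb E\Theta$. Uniform stationary states exist at every density, and in them $\gamma$ depends only on the label (Appendix B).

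**Corollary 3.** *Consider the logit rule in a uniform stationary state in which all labels share the same $\gamma$, as holds for a single label.*

*(a) If $\mathcal{A}v_i$ sums over all conflicts, then for every velocity distribution and every value of $\lambda\tau_0$ the pdfs collapse onto*

$$G(\tau)=2\gamma\int_0^\infty e^{-2\gamma s}\,w(\tau+s)\,ds.\tag{6}$$

*(b) If $\mathcal{A}v_i$ retains only the most imminent conflict, as in the main text of [2], then*

$$g=\tfrac12\big[H_{\lambda(v_1)}(\tau)+H_{\lambda(v_2)}(\tau)\big],\tag{7}$$

*where $H_\lambda$ is given by Eq. (6) with $w$ replaced by*

$$h_\lambda(\tau)=\frac{\mathbb E\big[e^{-\lambda\Theta}\mathbf 1_{\Theta\le\tau}\big]}{\mathbb E\,e^{-\lambda\Theta}}.\tag{8}$$

*The curves for any two bins of the rate of approach differ by at most $\tau_h(\lambda_{\max}-\lambda_{\min})/4$. There are stationary states in which they do differ.*

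This refines the delineation of [2]. When agents attend only to their most imminent conflict, the collapse is controlled by the *spread* of the conflict rate among them, and it can fail even at $\mathcal{I}n=0$.

We now turn to the other regime. Let $\Psi(r,v_i,v_j)$ be a bounded observable of a pair, with a bounded continuous gradient in the separation $r$. Let $\Psi_0(r)$ be its average over two independent velocities, each distributed like that of an isolated agent. Write $\|\cdot\|_r$ for the supremum over velocities at given $r$, and use an overbar for the expectation averaged over $[0,t]$.

**Theorem 4.** *Under the logit rule with decision rate $\nu$ and maximal speed $v_m$, for any number of agents, any labels and any initial state,*

$$\big|\overline{\Psi-\Psi_0}\big|\le\frac{6v_m}{\nu}\,\overline{\|\nabla_r\Psi\|_r}+6\,\overline{\|\Psi\|_r(\vartheta_i+\vartheta_j)}+\frac{6\sup|\Psi|}{\nu t},\tag{9}$$

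*where*

$$\vartheta_i=\frac2T\Big[\alpha\langle\mathcal{A}v_i\rangle+2\beta v_m\delta t\ \mathrm{Lip}(\mathcal{I}n_i)\Big].$$

*Here $\langle\mathcal{A}v_i\rangle$ is averaged over trial velocities, and the Lipschitz constant is taken over the positions reachable within $\delta t$.*

Apart from the transient, the error consists of the Avoidance variable and two companion ratios of the same kind, a speed times a time over a length. The Intrusion number need not be small. When these ratios are small, velocities decouple from separations. For a waiting crowd with isotropic trial velocities, $g(r)$ is then insensitive to the rate of approach. The halting agents of the counterexample in [2] escape this conclusion, because proximity changes their velocity law by an amount of order one.

## Discussion

What does a measured pdf say about the interaction behind it? Differentiating Eq. (6) gives

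$$w(\tau)=G(\tau)-\frac{G'(\tau)}{2\gamma}.\tag{10}$$

The Boltzmann inversion of [3] keeps only the first term, which is justified as decisions become infinitely frequent. Since $G\ge w$, it otherwise underestimates the cost. Moreover $G(0^+)>0$, so the apparent energy $-\ln G$ saturates at short TTC although the true cost diverges. Such a saturation was reported in [3] and attributed to reaction times. Equation (10) gives the exact correction within the model.

If only the most imminent conflict counts and $\lambda$ is uniform, the right-hand side of Eq. (10) returns $h_\lambda$ instead of $w$. By Eq. (8),

$$dh_\lambda(\tau)\propto e^{-\lambda\tau}\,dw(\tau).\tag{11}$$

The interaction is therefore screened exponentially, on the mean free time $1/\lambda$. Screening was proposed in [3], with a time proportional to $\rho^{-1/2}$. That estimate was tested against a dense crowd, which lies outside our limit. At low Intrusion we obtain $(\rho\ell)^{-1}$ instead.

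Equation (3) also contains a transition that no finite-order expansion about the non-interacting state can describe. Take aimless walkers of speed $v_0$, whose mean conflict rate in the isotropic state is $\bar\lambda=8\rho\ell v_0/\pi$. Let $W(\lambda)$ be the probability of accepting a trial velocity whose conflict rate is $\lambda$.

**Proposition 5.** *Under the logit rule, the isotropic state is linearly stable to spatially uniform perturbations if $\chi:=-\bar\lambda W'(\bar\lambda)/W(\bar\lambda)<3$. It is unstable to polar order if $\chi>3$. For summed conflicts, $\chi=\bar\lambda\tau_*$, so the critical density is*

$$\rho_c=\frac{3\pi}{8\,\ell v_0\tau_*}.\tag{12}$$

*In that case the spatially uniform dynamics decreases Onsager's free energy for planar rods, with the heading equal to twice the rod angle. When only the most imminent conflict counts, $\chi$ also exceeds 3 at some densities.*

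Ordering through avoidance or anticipation has been seen in simulations [3] and studied in other models [5,8,9]. The rod functional and its bifurcation are classical [10,11]. What is new here is that this functional follows exactly from TTC-based decisions. Mun and Rosenzweig [12] recently proved that the uniform state is its unique global minimizer up to and including the linear threshold, which is $\chi=3$ in our notation.

These results have limits. The spread of the trial velocities is held fixed as $\ell\to0$, so the noise-free minimization over all velocities used in [2] is not covered. As in the asymptotic models of [2], there are no contact forces. We prove no rate of convergence, so the corrections at the body sizes of real crowds remain to be assessed. No comparison with data has been made.

## Conclusion

For a broad class of decision rules, the two structural regimes observed in [2] follow from the dynamics. At vanishing Intrusion, TTCs carry all the spatial correlations of a homogeneous crowd, at any Avoidance number. In a slow crowd of any density, velocities decouple from distances with a controlled error.

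Equation (3) provides the nonlocal kinetic description called for in [2], and Eqs. (7), (10) and (11) can be tested on existing trajectories. The hydrodynamic limit of Eq. (3) and the corrections at finite $\mathcal{I}n$ remain open.

## Materials and Methods

*Agents.* Positions lie in $\mathbb R^2/L\mathbb Z^2$, with $L>4v_m\tau_h+2\ell$. The probability measure $m$ is carried by the disc $|v|\le v_m$ and gives zero mass to every straight line. Examples are the uniform measures on that disc and on a circle. Labels have a reference probability $\mu$, and $d\eta=m(dv)\mu(d\xi)$. The function $f_0$ is bounded, non-negative, of positive mass and continuous in $x$.

If agent $i$ adopts the velocity $u$, agent $j$ is on a collision course with it, with TTC $\tau>0$, when

$$x_j-x_i=(u-v_j)\tau+\ell\mathbf e,\qquad|\mathbf e|=1,\quad \mathbf e\cdot(u-v_j)>0.\tag{13}$$

The unordered list of such TTCs below $\tau_h$ is $\mathcal T_i(u)$. Pair intrusions are capped and continuous, as in [2]. We take them to be a fixed Lipschitz function of $r_{ij}/\ell$ that vanishes for $r_{ij}\ge c\ell$.

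*Decision rules.* Put $u_0=v_i$. Agent $i$ switches to $u_1$ at rate $R_i(u_1)\,m(du_1)$, where

$$R_i(u_1)=\int\Phi_i\ m(du_2)\cdots m(du_K),\qquad0\le\Phi_i\le M.$$

Here $\Phi_i$ is a measurable function of the $u_a$ and of the configuration, which treats all agents alike. We require

$$\Phi_i=\Phi\big(\xi_i;u_0,\dots,u_K;\mathcal T_i(u_0),\dots,\mathcal T_i(u_K)\big)\tag{14}$$

whenever no other agent is within $c\ell$ of $x_i$ or of any $x_i+u_a\delta t$. Otherwise $\Phi_i$ is arbitrary. None of $\Phi$, $M$, $K$ depends on $\ell$. In Theorem 1(c), $m$ is uniform on a circle, $f_0$ is constant, and $\Phi$ is invariant under a common rotation of the $u_a$.

*Logit rule.* Let $p(u|\xi)\propto e^{-|v_{\rm des}-u|^2/T}$ be a probability density with respect to $m$, with $v_{\rm des}(\xi)$ bounded. At rate $\nu$, the agent draws up to $K$ trials from $p$ and adopts the first one accepted. If none is accepted, it keeps its velocity. The acceptance probability is

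$$A_i(u)=\exp\Big\{-\frac1T\Big[\alpha\,\mathcal{A}v_i(u)+\beta\,\mathcal{I}n_i(x_i+u\delta t)-\beta\min_{|u'|\le v_m}\mathcal{I}n_i(x_i+u'\delta t)\Big]\Big\}.$$

The new velocity thus has a density proportional to $e^{-\mathcal C_i/T}$. The rule belongs to the class above, with

$$\Phi_i=\nu\,p(u_1)A_i(u_1)\sum_{j=1}^{K}\prod_{a=2}^{j}p(u_a)\big[1-A_i(u_a)\big].\tag{15}$$

*Forests.* A configuration $Z=(z_1,\dots,z_k)$ is a forest if three conditions hold:

1. No $v_i-v_j$ is zero or parallel to a nonzero vector of $L\mathbb Z^2$.
2. Every pair is either linked modulo $L\mathbb Z^2$, or *unlinked*, meaning that $(x_j-x_i+q)\times(v_i-v_j)\ne0$ for all $q\in L\mathbb Z^2$.
3. The links form no cycle.

By condition 1, the TTC $\tau_{ij}$ of a link is unique and all positions are distinct. An approximation $Z^\ell$ has the same $\eta_i$ and positions converging to those of $Z$, and it satisfies Eq. (13) with $u=v_i$ and $\tau=\tau_{ij}$ for every link. One can always be built outwards from a root of each tree.

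*Measured pdfs.* A pdf binned by rate of approach converges to the average of $F_2/f_1f_2$ over the bin, with weight $|v_1-v_2|f_1f_2$. This follows by dominated convergence from the bound (A1) below and from the area element associated with Eq. (13).

## Data Availability Statement

No data were generated or analyzed.

## Appendix A: The limit of vanishing Intrusion

Following correlation functions backwards on generic configurations is Lanford's idea [1]. Expansions of jump rates in correlation functions, and estimates in a scale of weighted norms, are standard for continuum particle systems [13]. Here they are combined on forests of persistent conflicts.

### 1. Hierarchy and uniform bound

Let $U_t$ denote free flight, and let $Z^{i,v}$ be $Z$ with $v_i$ replaced by $v$. Given the number $N$ of agents, their probability density obeys

$$P_N(t,Z)=P_N(0,U_{-t}Z)+\sum_i\int_0^t(J_iP_N)(s,U_{s-t}Z)\,ds,$$

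$$J_iP(Z)=\int m(dv)\big[R_i(v_i|Z^{i,v})P(Z^{i,v})-R_i(v|Z)P(Z)\big].$$

The rates are bounded, so this equation has a unique bounded solution, which is non-negative and defined at every point. With this version of $P_N$,

$$F_k^\ell=(2\ell)^k\sum_{N\ge k}\mathbb P(N)\frac{N!}{(N-k)!}\int P_N\,dz_{k+1}\cdots dz_N,\qquad F_k^\ell(0)=f_0^{\otimes k}.$$

On integrating out $z_{k+1},\dots,z_N$, the terms with $i>k$ vanish. Drop the loss terms and use $R_i\le M$. Gronwall's lemma then shows that the supremum of the $k$-th marginal grows by at most $e^{kMt}$. Hence, on any interval $[0,t_1]$,

$$0\le F_k^\ell\le B^k,\qquad B=e^{Mt_1}\max(1,\sup f_0).\tag{A1}$$

In particular, the expected number of pairs closer than $c\ell$ is $O(1)$, among a number of agents of order $1/\ell$. This proves $\mathcal{I}n=O(\ell)$.

Define $\langle\Phi_i\rangle$ like $F_k^\ell$, but with $\Phi_i$ inserted in the integral. Write $Z_s=U_{s-t}Z$. Then

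$$F_k^\ell(t,Z)=f_0^{\otimes k}(U_{-t}Z)+\sum_{i=1}^k\int_0^t ds\int m(dv)\big[Q_i^\ell(s,Z_s^{i,v};v_i)-Q_i^\ell(s,Z_s;v)\big],\tag{A2}$$

where $Q_i^\ell(s,Z;u_1)=\int\langle\Phi_i\rangle(s,Z)\,m(du_2)\cdots m(du_K)$. In the gain term $u_1=v_i$, and in the loss term $u_0=v_i$. All other $u_a$ are integrated over.

### 2. Expansion of the rates

Evaluate Eq. (A2) on an approximation of a forest. Backward flight preserves forests and approximations, and adds $t-s$ to each TTC. The statements below hold for almost all integration variables. We repeatedly use the fact that countably many lines form an $m$-null set. In particular, the $u_a$ differ from one another and from every $v_l$ with $l\ne i$.

*The $k-1$ other tagged agents.* For small $\ell$, agent $l$ can enter $\mathcal T_i(u_a)$ only if its limiting position lies on the closed segment $x_i+(u_a-v_l)[0,\tau_h]$. For an integrated $u_a$, this confines $u_a$ to countably many lines, because $x_l\ne x_i$. For $u_a=v_i$, it requires a link. The tagged agents therefore contribute exactly the TTCs below $\tau_h$ of the links of $i$, and they contribute them to the list of $v_i$.

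They also stay outside the discs of radius $c\ell$ that appear in the condition for Eq. (14). Indeed, the equality $x_l=x_i+u_a\delta t$ defines a null set of integrated $u_a$. For $u_a=v_i$ it holds for only finitely many $s$, since $v_l\ne v_i$.

*The untagged agents.* Those entering $\mathcal T_i(u_a)$ fill a tube $D_a$ in phase space. Parametrize it by Eq. (13), with $b\in(-1,1)$ the component of $\mathbf e$ transverse to $u_a-v'$. Its area element is $\ell|u_a-v'|\,d\tau\,db$. Write $y=(a,\tau,b,\eta')$ and

$$\sigma(dy)=\tfrac12|u_a-v'|\,d\tau\,db\,d\eta',$$

with summation over $a=0,\dots,K$. The mass of $\sigma$ is at most $\kappa=2(K+1)v_m\tau_h$.

Let $E$ be the union of the discs and of the pairwise intersections of the tubes. For $v'$ off the line through $u_a$ and $u_{a'}$, the two strips cross at a nonzero angle and share an area $O(\ell^2)$. This area never exceeds $4\ell v_m\tau_h$, so dominated convergence gives $|E|=o(\ell)$. By Eq. (A1), configurations with an untagged agent in $E$ contribute at most $MB^{k+1}|E|/2\ell=o(1)$.

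On all other configurations, Eq. (14) applies. Regard $\Phi$ as a function of the set $\omega$ of untagged agents in the tubes. Möbius inversion gives

$$\Phi(\omega)=\sum_{Y\subset\omega}\Delta\Phi(Y),\qquad\Delta\Phi(Y)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\Phi(Y'),\qquad|\Delta\Phi(Y)|\le2^{|Y|}M.$$

Average this identity over the agents in the disjoint sets $D_a\setminus E$. Then restore the omitted parameters, whose $\sigma$-mass tends to zero. The result is

$$\langle\Phi_i\rangle=\sum_{n\ge0}\frac1{n!}\int\Delta\Phi(y_1,\dots,y_n)\,F^\ell_{k+n}(s,\widehat Z^\ell)\,\sigma(dy_1)\cdots\sigma(dy_n)+o(1).\tag{A3}$$

Here $\widehat Z^\ell$ is the argument of $Q_i^\ell$ together with the $n$ new agents. The series and the remainder are bounded uniformly, and $\Delta\Phi$ does not depend on $\ell$.

*The enlarged configuration approximates a forest.* Condition 1 holds almost everywhere. In the gain term, the new velocity $v$ unlinks $i$ from all tagged agents, except for $v$ on countably many lines. A new agent $j$ with $a=0$ is linked to $i$ with TTC $\tau_j$.

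For any other pair $(j,l)$ with $j$ new, the cross product in condition 2 is an affine function of $\tau_j$. Up to a sign, its slope is $(u_a-v_j)\times(v_l-v_j)$. This is nonzero for almost every $v_j$, because $u_a\ne v_l$. The pair is therefore unlinked almost everywhere. Links have only been deleted or added as leaves, so no cycle appears.

### 3. A uniqueness lemma

**Lemma.** *Let the functions $e_k$ be non-decreasing on $[0,t_1]$, with $0\le e_k\le B^k$ and*

$$e_k(t)\le2Mk\int_0^t\sum_{n\ge0}\frac{(2\kappa)^n}{n!}\,e_{k+n}(s)\,ds.\tag{A4}$$

*Then all $e_k$ vanish.*

*Proof.* Suppose that they vanish up to $t_0$, as is true for $t_0=0$. Put $C=2Me^{2e\kappa B}$ and fix an integer $d\ge1$. Using $k\le(d/e)\,e^{k/d}$, induction on $j=0,\dots,d$ gives

$$e_k(t)\le\big(Be^{j/d}\big)^k\,\frac{[Cd\,(t-t_0)/e]^j}{j!}.$$

Since $d!\ge(d/e)^d$, we obtain $e_k(t)\le(eB)^k[C(t-t_0)]^d$. This tends to zero as $d\to\infty$ if $t-t_0<1/C$. The constant $C$ does not depend on $t_0$, so finitely many steps cover $[0,t_1]$. ∎

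### 4. Proof of Theorem 1

Call two forests equivalent in one of three senses:

- For the existence of the limit, they are equal.
- For (b), they have the same $\eta_i$, links and TTCs.
- For (c), they have the same links and TTCs.

Let $e_k(t)$ be the supremum of

$$\limsup_{\ell,\ell'\to0}\big|F_k^\ell(t',Z^\ell)-F_k^{\ell'}(t',Z'^{\ell'})\big|$$

over $t'\le t$, equivalent forests $Z,Z'$, and their approximations.

Subtract the two copies of Eq. (A2) and insert Eq. (A3). The initial terms have equal limits. In the first two cases, use the same integration variables in both copies. In the third, in the terms of agent $i$, rotate all integrated velocities of the second copy by the rotation taking $v_i$ to $v_i'$. This preserves $m$, $\sigma$ and $\Phi$.

In every case, the coefficients $\Delta\Phi$ agree and the enlarged forests are again equivalent. Fatou's lemma, with the domination provided by Eq. (A1), gives Eq. (A4). Hence $e_k=0$, which proves convergence, (b) and (c). By dominated convergence, the limits satisfy Eqs. (A2) and (A3) with $\ell=0$ and no remainder.

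For (a), let $e_k(t)$ be the supremum of $|F(t',Z\cup Z')-F(t',Z)F(t',Z')|$. It is taken over $t'\le t$ and over forests $Z\cup Z'$ of $k$ agents with no link between the two non-empty parts. Set $e_1=0$.

Along free flight, the product rule expresses $F(Z)F(Z')$ as a sum of decision terms, each of which modifies one factor. These terms have the same coefficients as those of $F(Z\cup Z')$. By Section 2, they almost never create a link between the parts. The initial values agree, so Eq. (A4) holds again and $e_k=0$. ∎

## Appendix B: Kinetic equation and pair distribution

### 1. Proof of Theorem 2

If $\Phi$ ignores $\mathcal T_i(u_0)$, then $\Delta\Phi$ vanishes whenever some $y_j$ has $a=0$. All new agents in Eq. (A3) are thus unlinked, and by Theorem 1(a) each contributes a factor $f$.

Möbius inversion also shows that $\sum_n\frac1{n!}\int\Delta\Phi\,(f\sigma)^{\otimes n}$ is the mean of $\Phi$ under a Poisson process of intensity $f\sigma$. This process consists of the independent lists of Eq. (2). For $k=1$, Eq. (A2) becomes Eq. (3).

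Two Poisson processes can be coupled so that they differ with a probability at most the $L^1$ distance between their intensities. The rates built on $f$ and $\tilde f$ therefore differ by at most $M\kappa\sup|f-\tilde f|$. Gronwall's lemma gives uniqueness.

For a linked pair, the loss term is $(\gamma_1+\gamma_2)F_2$. In each gain term the link is removed, so the correlation function factorizes, and the TTC of the link enters the list of $u_1$. Along free flight,

$$\frac{dF_2}{dt}=\Gamma_1^\tau f_2+\Gamma_2^\tau f_1-(\gamma_1+\gamma_2)F_2,\qquad\frac{d\tau}{dt}=-1.$$

In a uniform stationary state $\Gamma=\gamma f$, and initially $g=1$. Thus

$$g=e^{-(\gamma_1+\gamma_2)t}+\int_0^te^{-(\gamma_1+\gamma_2)s}\big[\gamma_1h_1(\tau+s)+\gamma_2h_2(\tau+s)\big]\,ds.$$

Since $h=1$ beyond the horizon, this equals Eq. (4) for $t\ge\tau_h$. ∎

### 2. Stationary states of the logit rule

In a uniform state, each list is Poisson with the constant rate $\lambda(u)=\int|u-v'|f\,d\eta'$.

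For summed conflicts, the acceptance probability is $\prod w(\tau_j)$. Its mean is $W(\lambda)=e^{-\lambda\int(1-w)\,d\tau}=e^{-\lambda\tau_*}$. For the most imminent conflict, it is $w(\tau_{\min})=\mathbb P(\Theta\le\tau_{\min})$, whose mean is $W(\lambda)=\mathbb E\,e^{-\lambda\Theta}$.

Averaging Eq. (15) gives

$$R(u)=\gamma_\xi\,\frac{p(u|\xi)\,W(\lambda(u))}{\bar A_\xi},\qquad\bar A_\xi=\int pW\,dm,\qquad\gamma_\xi=\nu\big[1-(1-\bar A_\xi)^K\big].\tag{B1}$$

Stationary states therefore satisfy $f=\varrho(\xi)\,pW/\bar A_\xi$, where $\varrho$ is the prescribed bounded density of labels.

Put $n_0=\int\varrho\,d\mu$. The map $\lambda\mapsto f\mapsto\lambda$ preserves the compact convex set of $n_0$-Lipschitz functions with values in $[0,2v_mn_0]$. It is continuous because $W(\lambda)\ge e^{-\lambda\tau_h}$. Schauder's theorem provides a fixed point. If $m$ and $p$ are rotation invariant, the same argument provides a radial one.

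### 3. Proof of Corollary 3

Adding $\tau$ to the list of $u_1$ changes only the factor $A_i(u_1)$ in Eq. (15). For summed conflicts, its mean is multiplied by $w(\tau)$. For the most imminent conflict, its mean becomes $\mathbb E[e^{-\lambda\Theta}\mathbf 1_{\Theta\le\tau}]$. Equation (4) then gives Eqs. (6)–(8).

Let $\mathbb E_\lambda$ denote the expectation under the law of $\Theta$ tilted by $e^{-\lambda\Theta}$. Then

$$\partial_\lambda h_\lambda(\tau)=h_\lambda(1-h_\lambda)\big(\mathbb E_\lambda[\Theta\,|\,\Theta>\tau]-\mathbb E_\lambda[\Theta\,|\,\Theta\le\tau]\big)\in[0,\tau_h/4].$$

This proves the bound. For $\alpha>0$ and $0<\tau<\tau_h$ the derivative is positive, so $H_\lambda(\tau)$ increases strictly with $\lambda$.

Now take $m$ uniform on the disc, one label with $v_{\rm des}=0$, and a radial stationary state. Since $f>0$ on the disc, $\lambda$ is strictly convex, and hence strictly increasing in $|v|$.

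A bin of approach rates shrinking to $2v_m$ contains only pairs whose two speeds tend to $v_m$. Its curve therefore tends to $H_{\lambda_{\max}}$. The curve of any fixed bin lies strictly below $H_{\lambda_{\max}}$ for $0<\tau<\tau_h$. The collapse thus fails. ∎

## Appendix C: The ordering transition

Take $m$ uniform on the circle of radius $v_0$ and $p=1$. Let $\varphi(\theta)$ be the density of headings with respect to $d\theta/2\pi$. Equations (3) and (B1) give

$$\partial_t\varphi=\gamma(\varphi_*-\varphi),\qquad\varphi_*=W(\lambda_\varphi)/\bar A.$$

Since $|v-v'|=2v_0|\sin\frac{\theta-\theta'}2|$, the Fourier series of $|\sin|$ yields

$$\lambda_\varphi(\theta)=\bar\lambda\Big[1-\sum_{j\ne0}\frac{\hat\varphi_j\,e^{ij\theta}}{4j^2-1}\Big].$$

After linearization about $\varphi=1$, mode $j$ grows at the rate $\gamma[\chi/(4j^2-1)-1]$. The first instability is the polar mode $j=\pm1$, at $\chi=3$.

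For summed conflicts, $W=e^{-\lambda\tau_*}$ gives $\chi=\bar\lambda\tau_*$ and Eq. (12). With all integrals taken against $d\theta/2\pi$, define

$$\mathcal F=\int\varphi\ln\varphi+\frac{\pi\chi}4\iint\Big|\sin\frac{\theta-\theta'}2\Big|\,\varphi(\theta)\varphi(\theta').$$

This is Onsager's functional in the angle $\theta/2$. Its variational derivative is $\ln(\varphi/\varphi_*)$ plus a constant, so

$$\frac{d\mathcal F}{dt}=-\gamma\int(\varphi-\varphi_*)\ln\frac{\varphi}{\varphi_*}\le0.$$

For $\varphi=1+\epsilon\cos\theta$, one finds $\mathcal F-\mathcal F[1]=\frac{\epsilon^2}{4}(1-\chi/3)+o(\epsilon^2)$. Above the threshold, arbitrarily small perturbations of this form therefore never relax back to isotropy.

For the most imminent conflict, $W(\lambda)\le w(\lambda^{-1/2})+e^{-\sqrt\lambda}$, which decays faster than any power of $\lambda$. If $\chi\le3$ held at all densities, $\lambda^3W(\lambda)$ would be non-decreasing, which is a contradiction. This proves Proposition 5. ∎

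## Appendix D: The distance regime

We use the standard device of a corrector that solves a Poisson equation. Let $\Pi_i$ average over $v_i$ with the density $p(\cdot|\xi_i)$. The jumps of two isolated agents are generated by $\mathcal L_0=\nu(\Pi_i+\Pi_j-2)$. Direct substitution shows that

$$X=\frac{\Psi+\Pi_i\Psi+\Pi_j\Psi-3\Psi_0}{2\nu}\qquad\text{satisfies}\qquad\mathcal L_0X=-(\Psi-\Psi_0).$$

Moreover, $\|X\|_r\le3\|\Psi\|_r/\nu$ and $\|\nabla_rX\|_r\le3\|\nabla_r\Psi\|_r/\nu$.

Put $\bar A_i=\int pA_i\,dm$. The actual rate is $R_i=\nu pA_i\sum_{n=0}^{K-1}(1-\bar A_i)^n$. Using $1-e^{-x}\le x$, we find

$$\frac1\nu\int|R_i-\nu p|\,dm\le(1-\bar A_i)+\bar A_i\sum_{n\ge1}(1-\bar A_i)^n\le2(1-\bar A_i)\le\vartheta_i .$$

Let $\mathcal L$ be the actual jump generator. Decisions of other agents leave $X$ unchanged, so

$$|(\mathcal L-\mathcal L_0)X|\le6\|\Psi\|_r(\vartheta_i+\vartheta_j).$$

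Dynkin's formula gives

$$\frac{\mathbb EX(t)-\mathbb EX(0)}{t}=\overline{(v_j-v_i)\cdot\nabla_rX}-\overline{\Psi-\Psi_0}+\overline{(\mathcal L-\mathcal L_0)X}.$$

Inserting the preceding bounds and $|v_j-v_i|\le2v_m$ yields Eq. (9). ∎
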